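\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Global Rigidity of Periodic Graphs under Flexible-lattice Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaszanitzky, Schulze and Tanigawa~\cite{kst} characterized the generic periodic frameworks in $\R^2$ that are globally rigid when the lattice is fixed, and asked for an extension to lattices that may deform. We give this extension. It consists of two matroid connectivity conditions and the exclusion of certain exceptional graphs, which have no fixed-lattice counterpart, and it can be tested in deterministic polynomial time. More generally, we decide when a generic vector in an arbitrary subspace of $\C^E$ is determined by the moduli of its coordinates. This also gives a criterion for symmetry-forced global rigidity under every discrete group of orientation-preserving isometries of the plane.
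\end{abstract}

\noindent {\em Key words}: global rigidity, periodic framework, flexible lattice, rotational symmetry, matroid connectivity, phase retrieval.

\section{Introduction}

A straight-line realization of a graph in $\R^d$ is called a \emph{framework}. It is \emph{globally rigid} if its edge lengths determine it up to congruence, and \emph{rigid} if they do so among nearby realizations. For generic finite frameworks both properties depend only on the graph. Global rigidity is then described by stress matrices, by the work of Connelly~\cite{con} and of Gortler, Healy and Thurston~\cite{ght}. In the plane there is also a combinatorial description.

\begin{theorem}[Hendrickson~\cite{hend}, Jackson and Jord\'an~\cite{jj}]\label{thm:jj}
A generic framework in $\R^2$ with at least four vertices is globally rigid if and only if its graph is 3-connected and redundantly rigid, that is, rigid after the deletion of any one edge.
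\end{theorem}

A framework that is periodic under $\Z^k$ is encoded by a finite quotient graph with edge labels in $\Z^k$. Kaszanitzky, Schulze and Tanigawa extended Theorem~\ref{thm:jj} to such frameworks, assuming that all competing realizations have the same lattice. We quote the case $k=2$.

\begin{theorem}[\cite{kst}]\label{thm:kst}
A generic $\Z^2$-periodic framework in $\R^2$ with at least three vertex orbits is globally rigid under a fixed lattice if and only if its quotient graph is connected and every 2-connected component of it is redundantly rigid under a fixed lattice, has rank two, and has no subgraph of rank zero with exactly two boundary vertices and at least one interior vertex.
\end{theorem}

They asked for a corresponding theorem when the lattice may change, which is the model of Borcea and Streinu~\cite{bs}, and for one on flat cones. Since then, Kaszanitzky, Kir\'aly and Schulze~\cite{kks} have found sufficient conditions for fixed lattices in all dimensions. The work closest to ours is that of Dewar, Schulze, Tanigawa and Theran~\cite{dstt}. They characterize global rigidity under a flexible lattice by the rank of a stress matrix of a generic realization, and deduce that it is a generic property. For finite point groups, Cruickshank, Kir\'aly, Schulze and Tanigawa~\cite{ckst} prove the necessity of redundant rigidity and settle the body-bar case. Clarke et al.~\cite{clarke} count the complex realizations of minimally rigid periodic and rotation-symmetric graphs. To our knowledge, no analogue of Theorem~\ref{thm:kst} was known for either question.

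In this paper we solve the flexible-lattice problem. For an edge set $S$ of the quotient graph, let $V(S)$ be its set of end vertices and $c(S)$ the number of components of $(V(S),S)$. Let $\rk(S)$, the \emph{rank} of $S$, be the rank of the group generated by the label sums of the closed walks in $S$. Then
\begin{equation}\label{eq:r}
r(S)=|V(S)|-c(S)+\rk(S)
\end{equation}
is the rank function of a matroid. Malestein and Theran~\cite{mt13} showed that local rigidity is governed by a second matroid, defined by the count $|S|\le 2r(S)-1$. For simple quotient graphs our result reads as follows.

\begin{theorem}\label{thm:intro}
Let $G$ be a simple graph with at least three vertices and with edge labels in $\Z^k$, where $k\in\{1,2\}$. A generic periodic framework in $\R^2$ with quotient $G$ is globally rigid under a flexible lattice if and only if $G$ is connected and has rank $k$, the matroid with rank function \eqref{eq:r} is 3-connected, and the matroid defined by the count $|S|\le 2r(S)-1$ is connected.
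\end{theorem}

Theorem~\ref{thm:periodic} covers arbitrary quotient graphs. It differs from Theorems~\ref{thm:jj} and~\ref{thm:kst} in two ways. The last condition above cannot be weakened to redundant rigidity, and with parallel edges there are exceptional graphs that satisfy all the conditions above but are not globally rigid. The fixed-lattice problem for a generic lattice is the special case in which the quotient graph has enough loops.

We use only the fact that the possible lists of edge vectors form a subspace of $\C^E$, a point of view taken from \cite{capco,bern,clarke}. Accordingly we prove two theorems on arbitrary subspaces (Theorems~\ref{thm:real} and~\ref{thm:complex}), which also apply to flat cones and to the wallpaper groups $p2$, $p3$, $p4$ and $p6$. The inductions in \cite{jj,kst} rely on vertices of degree three, which need not exist here. Instead we determine the possible kernels of a generic stress matrix.

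Section~\ref{sec:pre} translates the problem into linear algebra, and Section~\ref{sec:nec} gives the necessary conditions. The main theorems are stated and proved in Section~\ref{sec:main}, apart from a combinatorial lemma that is proved in Section~\ref{sec:comb}. Section~\ref{sec:concl} treats fixed lattices and rotations.

\section{Preliminaries}\label{sec:pre}

\subsection{Periodic graphs and frameworks}\label{subsec:periodic}

Let $\Gamma=\Z^k$ with $k\le2$. A \emph{$\Gamma$-labeled graph} $(G,\psi)$ is a finite directed multigraph $G=(V,E)$ with a map $\psi:E\to\Gamma$. Its \emph{covering} has vertex set $V\times\Gamma$, and each $e=uv\in E$ contributes the edges $\{(u,\gamma),(v,\gamma+\psi(e))\}$ for $\gamma\in\Gamma$. We may reverse an edge if we also negate its label. Loops are allowed, but we assume that no loop has label zero, that no two loops have linearly dependent labels, and that parallel edges with the same direction have different labels. This only excludes constraints that are void or repeated.

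We identify $\R^2$ with $\C$. A \emph{realization} $(p,L)$ consists of a map $p:V\to\C$ and a homomorphism $L:\Gamma\to\C$, and it places $(v,\gamma)$ at $p(v)+L(\gamma)$. It is \emph{generic} if its $2|V|+2k$ real coordinates are algebraically independent over $\Q$. Its \emph{edge vector} $z\in\C^E$ is given by
\[
z_e=p(v)+L(\psi(e))-p(u)\qquad(e=uv\in E).
\]
As in \cite{dstt}, $(p,L)$ is \emph{periodically globally rigid} if every realization $(q,L')$ with the same edge lengths gives a congruent placement of the covering. No restriction is put on $L'$.

The edge vectors of all realizations form a subspace $U\subseteq\C^E$, the \emph{edge space}, which is closed under complex conjugation. Its projection to $\C^S$ has dimension \eqref{eq:r}. To see this, choose the orbit representatives so that a spanning forest of $S$ has zero labels (see also \cite{mt13}).

If $G$ is disconnected or has rank less than $k$, then some distance in the covering can be made arbitrarily large without changing $z$, so global rigidity fails. Otherwise $\dim U=|V|+k-1$, and $z$ determines $(p,L)$ up to translation. In that case $(p,L)$ is periodically globally rigid if and only if every $z'\in U$ with $|z'_e|=|z_e|$ for all $e$ is a scalar multiple of $z$ or of $\bar z$.

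\subsection{Linear spaces and matroids}

Let $E$ be a finite set. Products, quotients, conjugates and moduli of vectors in $\C^E$ are taken coordinatewise. Constant vectors are identified with scalars, and $1_S$ is the indicator vector of $S$. A vector $c$ is \emph{unimodular} if $|c|=1$, and two vectors $z,z'$ are \emph{equivalent} if $|z|=|z'|$. The symbol $\perp$ refers to the bilinear form $\langle x,y\rangle=\sum_e x_ey_e$. For subspaces $W,W'$ we write $WW'$ for the span of all products $xy$ with $x\in W$ and $y\in W'$.

For $S\subseteq E$, let $W|_S$ be the projection of $W$ to $\C^S\subseteq\C^E$, and let $W_S=W\cap\C^S$. The \emph{matroid of $W$} has rank function $r_W(S)=\dim W|_S$. Its circuits are the minimal supports of nonzero vectors in $W^\perp$. We call $W$ \emph{simple} if every set of at most two elements is independent. We call $W$ \emph{connected} if its matroid is connected. This means that $1_SW\subseteq W$ holds only for $S=\emptyset$ and $S=E$, or equivalently that $r_W(S)+r_W(E\setminus S)>\dim W$ for all other $S$. The indicator of a level set of a vector $c$ is a polynomial in $c$, so
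\begin{equation}\label{eq:level}
cW\subseteq W\ \text{ implies }\ 1_SW\subseteq W\text{ for every level set $S$ of $c$.}
\end{equation}
A \emph{separation} of $W$ is a partition $(S_1,S_2)$ of $E$ with
\[
r_W(S_1)<\dim W,\qquad r_W(S_2)<\dim W,\qquad r_W(S_1)+r_W(S_2)\le\dim W+1 .
\]
A simple space is \emph{3-connected} if it has no separation. For $\dim W\ge3$ this is the usual 3-connectivity of its matroid.

Four special kinds of spaces will occur. A space $W$ of dimension $s$ is
\begin{itemize}
\item \emph{self-conjugate} if $W=\sigma\bar W$ for some nowhere zero $\sigma\in\C^E$;
\item \emph{self-dual} if $W=\sigma\bar W^\perp$ for some nowhere zero $\sigma\in\C^E$;
\item \emph{Reed--Solomon} if it has a basis $\beta,\beta\tau,\dots,\beta\tau^{s-1}$, where $\beta\in\C^E$ is nowhere zero and $\tau\in\R^E$ is injective;
\item \emph{thin} if $\dim W\bar W\le 2s-1$.
\end{itemize}
These properties are preserved by rescaling the coordinates. Reed--Solomon spaces are clearly thin. So are self-dual spaces, because for them $|E|=2s$ and $\sigma^{-1}\perp W\bar W$.

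\subsection{Generic vectors and derivations}

From now on $U\subseteq\C^E$ is a simple space of dimension $r$, and $r(S)=r_U(S)$. Let $\F\subseteq\C$ be a countable field that contains $\sqrt{-1}$ and is closed under conjugation, such that $U$ has a basis in $\F^E$. A vector $z\in U$ is \emph{generic} (over $\F$) if its $r$ coordinates in such a basis and their $r$ conjugates are algebraically independent over $\F$. In this case $z|_S$ is generic in $U|_S$ for every $S$. In particular $z$ is nowhere zero and $\bar z/z$ is injective. The edge space of a labeled graph is simple, and a generic realization has a generic edge vector. Throughout, $z$ denotes a generic vector of $U$.

A \emph{derivation} is an additive map $\partial:\C\to\C$ that satisfies the Leibniz rule and vanishes on $\F$. It is a standard fact in characteristic zero that a derivation can be chosen to vanish on a given subfield and to take arbitrary values on a set that is algebraically independent over that subfield. Derivations act on vectors coordinatewise, and they map $U$ into $U$ and $\bar U$ into $\bar U$. They need not commute with conjugation, and $\partial\bar z$ always means $\partial(\bar z)$. By genericity,
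\begin{equation}\label{eq:der}
\text{for all $x\in U$, $y\in\bar U$ there is a derivation with $\partial z=x$, $\partial\bar z=y$.}
\end{equation}

\subsection{Characterizing local rigidity}\label{subsec:local}

For a nonzero $w\in U$ let $T(w)=\bar wU+w\bar U$. Both summands contain $w\bar w$, so $\dim T(w)\le2r-1$. The real vectors of $T(w)$ form the image of the differential of $x\mapsto|x|^2$ at $w$. The dimension of $T(w)$ is largest when $w$ is generic, and we put $T=T(z)$.

We call $U$ \emph{rigid} if $\dim T=2r-1$, that is, if
\begin{equation}\label{eq:rigid}
cz\in U\text{ and }c\bar z\in\bar U\ \text{ imply that $c$ is constant.}
\end{equation}
If $U$ is not rigid, then by the constant rank theorem the vectors of $U$ equivalent to $z$ form, near $z$, a manifold of real dimension at least two. They are then not all multiples of $z$ or $\bar z$.

The matroid of $T$ is the \emph{rigidity matroid} of $U$, and we denote its rank function by $\rho$. Its restriction to $S$ is the rigidity matroid of $U|_S$, so $\rho(S)\le2r(S)-1$ for $S\ne\emptyset$. We call $U$ \emph{$M$-connected} if $|E|\ge2$ and $T$ is connected.

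\begin{lemma}\label{lem:mult}
Let $c,c'\in\C^E$ satisfy $cz\in U$, $c'\bar z\in\bar U$ and $c+c'\in\Q^E$. Then $c\bar zU\subseteq T$ and $c'z\bar U\subseteq T$.
\end{lemma}
\begin{proof}
Given $x\in U$, take a derivation with $\partial z=x$ and $\partial\bar z=0$. Since $\partial c=-\partial c'$,
\[
c\bar zx=\bar z\,\partial(cz)+z\,\partial(c'\bar z)\in T.
\]
The second inclusion is proved in the same way, with $\partial z=0$ and $\partial\bar z=y\in\bar U$.
\end{proof}

The next result is due to Malestein and Theran~\cite{mt13} for periodic graphs and to Bernstein~\cite{bern} in general. We include the short proof that Lemma~\ref{lem:mult} provides.

\begin{proposition}\label{prop:count}
If $S\neq\emptyset$ and $T|_S$ is connected, then $\rho(S)=2r(S)-1$. A set $I$ is independent in the rigidity matroid if and only if $|S|\le2r(S)-1$ for every nonempty $S\subseteq I$.
\end{proposition}
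\begin{proof}
For the first claim we may take $S=E$. If $cz\in U$ and $c\bar z\in\bar U$, then Lemma~\ref{lem:mult} with $c'=-c$ gives $cT\subseteq T$. So $c$ is constant by \eqref{eq:level}, and \eqref{eq:rigid} holds. For the second claim, independent sets satisfy the count because $\rho(S)\le2r(S)-1$, while a circuit $C$ has $|C|=2r(C)$ by the first claim.
\end{proof}

In particular, an $M$-connected space is rigid and has $|E|\ge2r$.

\section{Necessary Conditions}\label{sec:nec}

\subsection{A parity lemma}

The following lemma adapts the degree argument of Gortler, Healy and Thurston~\cite{ght}. It uses a standard fact: for a proper smooth map between manifolds without boundary of the same dimension, with connected target, all regular values have the same number of preimages modulo two.

\begin{lemma}\label{lem:parity}
Let $W\subseteq\C^E$ have dimension $s\ge2$, and let $w\in W$. Suppose that $W\bar W=\bar wW+w\bar W$ and that this space has dimension $2s-1$.
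\begin{itemize}
\item[(a)] Some vector of $W$ is equivalent to $w$ and is not a multiple of $w$.
\item[(b)] If $W=\bar W$ and $s\ge3$, then some vector of $W$ is equivalent to $w$ and is a multiple of neither $w$ nor $\bar w$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ be the affine space of real vectors in $W\bar W$ with coordinate sum one. Define $f:\mathbb P(W)\to H$ by $f([x])=|x|^2/\langle x,\bar x\rangle$. Both manifolds have real dimension $2s-2$, and $[w]$ is a regular point by assumption. As $\mathbb P(W)$ is compact, $f$ is proper and not surjective. So every regular value has an even number of preimages. If (a) failed, then $f([w])$ would be a regular value with one preimage.

For (b), let $Y\subseteq\mathbb P(W)$ be the fixed set of conjugation. We have $[w]\notin Y$, since otherwise $\bar wW+w\bar W$ would have dimension at most $s$. The compact semialgebraic set $f(Y)$ has dimension at most $s-1\le\dim H-2$, so $H'=H\setminus f(Y)$ is connected. Conjugation acts freely on $f^{-1}(H')$, and $f$ induces a proper non-surjective map from the quotient manifold to $H'$. If (b) failed, then $f([w])$ would lie in $H'$ and be a regular value of this map with one preimage.
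\end{proof}

\subsection{Necessary connectivity conditions}

For a partition $\cP$ of $E$, we identify $\C^\cP$ with the space of vectors that are constant on each class, and we put
\[
N_\cP=\{c\in\C^\cP: cz\in U\}.
\]
A unimodular vector in $N_\cP$ gives an equivalent realization, obtained by rotating each class as a whole. The inclusion $U+\C^\cP z\subseteq\bigoplus_{P\in\cP}U|_P$ shows that
\begin{equation}\label{eq:dimN}
\dim N_\cP\ \ge\ r-\sum_{P\in\cP}(r(P)-1),
\end{equation}
with equality if the inclusion is an equality. If $U$ is rigid, then $N_\cP\cap\bar N_\cP=\C$ by \eqref{eq:rigid}.

The next lemma gives the necessity of $M$-connectivity. For finite graphs this necessity is known in all dimensions~\cite{ggj}.

\begin{lemma}\label{lem:comp}
Suppose that $U$ is rigid and that the partition $\cP$ of $E$ into the components of the rigidity matroid has $m\ge2$ classes. Then $N_\cP$ contains a nonconstant unimodular vector.
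\end{lemma}
\begin{proof}
Write $N=N_\cP$. Proposition~\ref{prop:count} gives $\sum_P(2r(P)-1)=2r-1$, so $\dim N\ge(m+1)/2>1$ by \eqref{eq:dimN}. Hence $\dim(N+\bar N)=2\dim N-1\ge m$, and $N+\bar N=\C^\cP=N\bar N$. Now apply Lemma~\ref{lem:parity}(a) with $w=1$.
\end{proof}

\begin{lemma}\label{lem:necreal}
Suppose that $U=\bar U$, that $r\ge3$, and that every vector of $U$ equivalent to $z$ is a multiple of $z$ or $\bar z$. Then $U$ is $M$-connected, 3-connected and not thin.
\end{lemma}
\begin{proof}
The space $U$ is rigid by Section~\ref{subsec:local}. It is therefore not thin, by Lemma~\ref{lem:parity}(b). Hence $|E|\ge2r$, and some component of the rigidity matroid has at least two elements. If $U$ is not $M$-connected, let $c$ be the vector given by Lemma~\ref{lem:comp}. Then $cz$ is not a multiple of $z$. It is not a multiple of $\bar z$ either, since $\bar z/z$ is injective and $c$ is not. So $U$ is $M$-connected.

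Suppose that $(S_1,S_2)$ is a separation. From $2r-1\le\rho(S_1)+\rho(S_2)$ we get $r(S_1)+r(S_2)=r+1$, and so $|S_i|\ge r(S_i)\ge2$. Thus $U$ is a hyperplane in $U|_{S_1}\oplus U|_{S_2}$, given by an equation $\phi_1(x|_{S_1})=\phi_2(x|_{S_2})$ with real coefficients. Choose a scalar $\lambda$ of modulus one with $\phi_2(\lambda\bar z|_{S_2})=\phi_2(z|_{S_2})$. Then $z|_{S_1}+\lambda\bar z|_{S_2}$ lies in $U$ and is equivalent to $z$. It is a multiple of neither $z$ nor $\bar z$, because $\bar z/z$ is injective. This is a contradiction.
\end{proof}

\subsection{A necessary condition on cores}

When $U\neq\bar U$, it may be impossible to reflect one side of a separation. We then have to examine the pieces into which separations cut $U$.

Call a partition $\cP$ \emph{admissible} if $r(P)+r(E\setminus P)=r+1$ for all $P\in\cP$. Equivalently, each $U|_P/U_P$ is one-dimensional. The image of $U$ in $\bigoplus_P(U|_P/U_P)\cong\C^\cP$ is then called a \emph{core} of $U$. It is defined up to rescaling of the coordinates and does not depend on $z$. If $U$ is connected and $|E|\geq2$, the partition into singletons shows that $U$ is a core of itself.

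By genericity, $z|_P$ spans $U|_P/U_P$. In these bases the core is exactly $N_\cP$. Indeed, if $x\in U$ has image $c$, then $x-cz\in\bigoplus_PU_P\subseteq U$, and conversely $cz$ has image $c$ for each $c\in N_\cP$.

\begin{lemma}\label{lem:neccomplex}
Suppose that $r\ge2$ and that every vector of $U$ equivalent to $z$ is a multiple of $z$. Then $U$ is $M$-connected, and no core of dimension at least two is self-conjugate or self-dual.
\end{lemma}
\begin{proof}
The space $U$ is rigid, and hence $M$-connected by Lemma~\ref{lem:comp}. Let $N=N_\cP$ be a core with $\dim N\ge2$. Then $N\cap\bar N=\C$, and by assumption every unimodular vector in $N$ is constant.

If $N$ is self-dual, then it is thin, so $N\bar N=N+\bar N$. This contradicts Lemma~\ref{lem:parity}(a). If $N=\sigma\bar N$, then $\sigma\in N$ and $N=|\sigma|^2N$. So $|\sigma|^2\in N\cap\bar N$ is constant. It follows that $\sigma$ is constant and $N=\bar N$, a contradiction.
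\end{proof}

\section{Characterizing Periodic Global Rigidity}\label{sec:main}

\subsection{Main theorems}

The conditions of Section~\ref{sec:nec} are also sufficient.

\begin{theorem}\label{thm:real}
Let $U=\bar U$ be a simple subspace of $\C^E$ of dimension $r\ge3$, and let $z\in U$ be generic. Every vector of $U$ equivalent to $z$ is a multiple of $z$ or $\bar z$ if and only if $U$ is $M$-connected, 3-connected and not thin. Under the first two conditions, $U$ is thin if and only if it is self-dual or Reed--Solomon.
\end{theorem}

\begin{theorem}\label{thm:complex}
Let $U$ be a simple subspace of $\C^E$ of dimension $r\ge2$, and let $z\in U$ be generic. Every vector of $U$ equivalent to $z$ is a multiple of $z$ if and only if $U$ is $M$-connected and no core of $U$ of dimension at least two is self-conjugate or self-dual.
\end{theorem}

We call a labeled graph \emph{$M$-connected} if its edge space is $M$-connected, and \emph{inseparable} if its edge space has no separation. By Proposition~\ref{prop:count}, both are conditions on the function \eqref{eq:r} alone. A \emph{universal stress} of $(G,\psi)$ is a vector $\omega\in\R^E$ such that
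\begin{itemize}
\item[(U1)] for any two distinct vertices, the sum of $\omega_e$ over the edges joining them is zero;
\item[(U2)] at each vertex, the sum of $\omega_e\psi(e)$ over the entering edges equals the sum over the leaving edges;
\item[(U3)] $\sum_{e\in E}\omega_e\psi(e)\psi(e)^\top=0$.
\end{itemize}
With $r=|V|+k-1$, we call $(G,\psi)$ \emph{exceptional} if its universal stresses form a space of dimension at least $|E|-2r+1$.

\begin{theorem}\label{thm:periodic}
Let $(G,\psi)$ be a $\Z^k$-labeled graph with $k\le2$ and $r=|V|+k-1\ge3$. A generic realization of $(G,\psi)$ in $\R^2$ is periodically globally rigid if and only if
\begin{itemize}
\item[(i)] $(G,\psi)$ is connected, of rank $k$, inseparable and $M$-connected, and
\item[(ii)] $(G,\psi)$ is not exceptional.
\end{itemize}
Moreover, the following hold whenever (i) does.
\begin{itemize}
\item[(a)] If $(G,\psi)$ is exceptional, then every non-loop edge is parallel to another edge.
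\item[(b)] If $|V|\ge4$, then $(G,\psi)$ is exceptional if and only if $|E|=2r$ and there is a nonzero universal stress.
\item[(c)] If $k=1$, then $(G,\psi)$ is exceptional if and only if $G$ is a cycle with every edge doubled and its $2|V|$ labels, all read in the same direction around the cycle, sum to zero.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:intro} follows, in view of (a). For $k=0$ we obtain a new proof that a graph on at least four vertices is globally rigid in $\R^2$ if and only if it is 3-connected and $M$-connected. This is equivalent to Theorem~\ref{thm:jj} by \cite[Theorem~3.2]{jj}.

The smaller cases are immediate. A connected graph of rank $k$ is always periodically globally rigid if $r\le1$. If $r=2$, the squared edge lengths are linear functions of a $2\times2$ Gram matrix, and they determine it exactly when $|E|\ge3$.

Conditions (i) and (ii) can be tested in deterministic polynomial time. Independence in the rigidity matroid is decided by submodular function minimization, connectivity and 3-connectivity of matroids are decided from an independence oracle~\cite{bc}, and (U1)--(U3) is a linear system with integer coefficients.

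The next two examples show that the additional hypotheses are needed.

\begin{example}
Join two vertices by $m\ge6$ edges with labels $(j,\binom j2)$ for $1\le j\le m$. Then $r(S)=\min\{|S|,3\}$, so (i) holds, and any five edges suffice for rigidity. However, the edge vectors are exactly the polynomials in $j$ of degree at most two. If $z_j=\lambda(j-a)(j-b)$, then $\lambda(j-\bar a)(j-b)$ is an equivalent, noncongruent realization. This is the root-flipping ambiguity familiar from Fourier phase retrieval.
\end{example}

\begin{example}
Let $G$ be the union of five copies of $K_4$, namely $H_0$ on $\{u_1,\dots,u_4\}$ and $H_i$ on $\{u_i,v_i,v_{i+1},w_i\}$ for $1\le i\le4$, where $v_5=v_1$. Direct the three edges of $H_i$ at $v_{i+1}$ towards $v_{i+1}$, and label them $(1,0)$ for odd $i$ and $(0,1)$ for even $i$. All other labels are zero. By \eqref{eq:r}, $r(E)=13$ and any four copies have $r=12$. So any $j\le4$ copies have $r=3j$.

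Each copy is a circuit of the rigidity matroid, so the components are unions of copies. However the copies are grouped, Proposition~\ref{prop:count} gives $\rho(E)\ge25$. Hence $\rho(E)=25=\sum_i\rho(H_i)$, and $G$ is redundantly rigid but not $M$-connected.

It is also inseparable. Since $K_4$ has no separation, in a separation of $G$ each copy would be spanned by one side and could be moved to that side. The two ranks would then sum to $15>14$. So redundant rigidity cannot replace $M$-connectivity, even for simple graphs.
\end{example}

\subsection{Algebraic part}

In this subsection $U$ is $M$-connected. The vectors in $T^\perp$ are the \emph{stresses} of $z$. Take a real basis $\omega_1,\dots,\omega_q$ of $T^\perp$ with entries in the field $\F(z,\bar z)$. Put $\omega=\sum_j\lambda_j\omega_j$, where the $\lambda_j$ are real and algebraically independent over this field. Then $\omega$ lies in no proper subspace of $T^\perp$ defined over $\F(z,\bar z)$. In particular $\omega$ is nowhere zero, as $T$ is connected. The \emph{stress kernel} is
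\[
K=\{x\in U:\langle\omega,xy\rangle=0\text{ for all }y\in\bar U\},
\]
and we write $s=\dim K$. The pairing $\langle\omega,xy\rangle$ on $U\times\bar U$ has left kernel $K$ and right kernel $\bar K$.

Part (a) of the next lemma is Connelly's argument~\cite{con}. Part (b) is an infinitesimal form of the fact, used in \cite{ght}, that the squared lengths of the realizations in a generic stress kernel have a linear space as their Zariski closure.

\begin{lemma}\label{lem:kernel}
The stress kernel has the following properties.
\begin{itemize}
\item[(a)] $K$ contains every vector of $U$ that is equivalent to $z$.
\item[(b)] $K\bar K=\bar zK+z\bar K$, and this space has dimension $2s-1$. Every vector in $(K\bar K)^\perp$ equals $\partial\omega$ for some derivation $\partial$.
\item[(c)] $K\bar K$ is connected. If $K$ is simple, then it is thin and $M$-connected.
\end{itemize}
\end{lemma}
\begin{proof}
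(a) Let $w\in U$ with $w\bar w=z\bar z$. Applying the derivations in \eqref{eq:der} to this equation gives $T\subseteq T(w)$. Since $\dim T(w)\le2r-1=\dim T$, we get $w\bar U\subseteq T$, and so $w\in K$.

(b) The space $\bar zK+z\bar K$ lies in $K\bar K$, and it has dimension $2s-1$ by \eqref{eq:rigid}. For $x\in K$ and $y\in\bar K$, apply any derivation to $\langle\omega,xy\rangle=0$. The terms containing $\partial x\in U$ and $\partial y\in\bar U$ vanish, so $\partial\omega\perp K\bar K$. It therefore suffices to show that every $\eta\perp\bar zK+z\bar K$ has the form $\partial\omega$.

The functional $y\mapsto\langle\eta,zy\rangle$ on $\bar U$ vanishes on $\bar K$, and the functional $x\mapsto\langle\eta,x\bar z\rangle$ on $U$ vanishes on $K$. Hence there are $x_0\in U$ and $y_0\in\bar U$ with
\[
\langle\omega,x_0y\rangle=-\langle\eta,zy\rangle,\qquad
\langle\omega,xy_0\rangle=-\langle\eta,x\bar z\rangle\qquad(x\in U,\ y\in\bar U).
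\]
Take $\partial$ with $\partial z=x_0$ and $\partial\bar z=y_0$. Applying it to $\langle\omega,zy\rangle=0$ and $\langle\omega,x\bar z\rangle=0$ gives $\partial\omega-\eta\in T^\perp$. A derivation $\partial'$ vanishing on $\F(z,\bar z)$ sends $\omega$ to $\sum_j(\partial'\lambda_j)\omega_j$, which can be any vector of $T^\perp$. So $(\partial+\partial')\omega=\eta$ for a suitable $\partial'$.

(c) Suppose $1_SK\bar K\subseteq K\bar K$. By (b), $1_Sz\bar z=\bar zx+zy$ for some $x\in K$ and $y\in\bar K$. Put $c=x/z$ and $c'=y/\bar z$, so that $c+c'=1_S$. By Lemma~\ref{lem:mult}, $\omega$ is orthogonal to $c\bar zU$ and $c'z\bar U$. By the definition of $K$, it is also orthogonal to $c'\bar zU=yU$ and $cz\bar U=x\bar U$. Hence $1_S\omega\in T^\perp$. The choice of $\omega$ now gives $1_ST^\perp\subseteq T^\perp$. So $1_ST\subseteq T$, and $S$ is $\emptyset$ or $E$.

For a generic $w\in K$, the subspace $\bar wK+w\bar K$ of $K\bar K$ has dimension at least that of $\bar zK+z\bar K$. It therefore equals $K\bar K$, and the last claim follows.
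\end{proof}

The main algebraic step is to show that a Reed--Solomon stress kernel constrains the whole space $U$.

\begin{lemma}\label{lem:RS}
Suppose that $K$ is Reed--Solomon and $s\ge2$. Then $U$ is self-conjugate. If $s\ge3$, then $K=U$.
\end{lemma}
\begin{proof}
Let $n=|E|\ge2r\ge2s$. Write $K=\beta\Pi_s$, where $\Pi_j$ is the span of $1,\tau,\dots,\tau^{j-1}$, and put $U_0=U/\beta$. We use the nondegenerate symmetric form $(x,y)=\langle\omega|\beta|^2,xy\rangle$ on $\C^E$, and denote its orthogonal complements by $\circ$. On $U_0\times\bar U_0$ both kernels of this form equal $\Pi_s$. Define $\mu\in\C^E$ by
\[
\mu_e^{-1}=\omega_e|\beta_e|^2\prod_{f\ne e}(\tau_e-\tau_f).
\]
Lagrange interpolation gives $(\mu,\tau^j)=0$ for $0\le j\le n-2$. Hence $\Pi_j^\circ=\mu\Pi_{n-j}$ for $0\le j\le n$.

The space $X=\Pi_s^\circ=\mu\Pi_{n-s}$ contains $U_0$ and $\bar U_0$. For each $\xi\in X$ there are $A\xi\in U_0$ and $A'\xi\in\bar U_0$, unique modulo $\Pi_s$, such that
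\[
(A\xi,y)=(\xi,y)\quad(y\in\bar U_0),\qquad (x,A'\xi)=(x,\xi)\quad(x\in U_0).
\]
Modulo $\Pi_s$, the maps $A$ and $A'$ are linear projections onto $U_0$ and $\bar U_0$. They satisfy $(A\xi,\xi')=(A\xi,A'\xi')=(\xi,A'\xi')$. So the matrix $B=(b_{ij})$ with $b_{ij}=(A(\mu\tau^i),\mu\tau^j)$ for $0\le i,j<n-s$ satisfies $b_{ji}=(A'(\mu\tau^i),\mu\tau^j)$.

Fix $a$ with $0\le a\le n-2s$, and let $\eta=\mu\tau^a\in\Pi_{2s-1}^\circ$. Then $\omega\eta\perp K\bar K$, so Lemma~\ref{lem:kernel}(b) gives a derivation with $\partial\omega=-\omega\eta$. Put
\[
g=\partial\beta/\beta,\qquad g'=\partial\bar\beta/\bar\beta,\qquad h=\partial\tau .
\]
For $0\le l<s$, apply $\partial$ to the equations $\langle\omega,\beta\tau^ly\rangle=0$ for $y\in\bar U$ and $\langle\omega,x\bar\beta\tau^l\rangle=0$ for $x\in U$. Since $\partial(\beta\tau^l)\in U$ and $\partial(\bar\beta\tau^l)\in\bar U$, we obtain, modulo $\Pi_s$,
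\begin{equation}\label{eq:A}
A(\mu\tau^{a+l})\equiv g\tau^l+lh\tau^{l-1},\qquad A'(\mu\tau^{a+l})\equiv g'\tau^l+lh\tau^{l-1}.
\end{equation}
Here and below, terms with the factor $l$ are absent when $l=0$. Thus for $0\le l<s$ and $0\le j<n-s$,
\begin{equation}\label{eq:B}
\begin{split}
b_{a+l,\,j}&=(g,\mu\tau^{l+j})+l\,(h,\mu\tau^{l+j-1}),\\
b_{j,\,a+l}&=(g',\mu\tau^{l+j})+l\,(h,\mu\tau^{l+j-1}).
\end{split}
\end{equation}

By \eqref{eq:B}, within any $s$ consecutive rows the matrix $B-B^\top$ is constant along antidiagonals. As $s\ge2$, it is constant along every whole antidiagonal. Being skew-symmetric, it is zero. So $A\xi-A'\xi\in X^\circ=\Pi_s$ for all $\xi\in X$. This gives $U_0=\bar U_0$, and $U$ is self-conjugate.

Now let $s\ge3$. By \eqref{eq:B}, any three consecutive entries on an antidiagonal of $B$ are in arithmetic progression. Each antidiagonal is therefore an arithmetic progression, and it is constant because $B$ is symmetric. Fix $a$ again, and compare the entries of \eqref{eq:B} for $(l,j)$ and $(l+1,j-1)$, where $0\le l\le s-2$ and $1\le j<n-s$. We find $(h,\mu\tau^i)=0$ for $0\le i\le n-4$. Hence $h\in\Pi_3$, say $h=h_0+h_1\tau+h_2\tau^2$ with scalar coefficients. For $c=g+(s-1)h_2\tau$ and $0\le l<s$,
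\[
c\tau^l-(g\tau^l+lh\tau^{l-1})=(s-1-l)h_2\tau^{l+1}-lh_1\tau^l-lh_0\tau^{l-1}\in\Pi_s .
\]
So $A(\mu\tau^{a+l})\equiv c\tau^l$ by \eqref{eq:A}, and $c\Pi_s\subseteq U_0=\bar U_0$. Since $z/\beta$ and $\bar z/\bar\beta$ lie in $\Pi_s$, we get $cz\in U$ and $c\bar z\in\bar U$. By \eqref{eq:rigid}, $c$ is constant, and so $A(\mu\tau^{a+l})\in\Pi_s$. As $a$ and $l$ vary, the vectors $\mu\tau^{a+l}$ span $X$. Therefore $U_0=\Pi_s$, that is, $U=K$.
\end{proof}

\subsection{Combinatorial part}

The following lemma is proved in Section~\ref{sec:comb}. It is a relative of Castelnuovo's lemma on rational normal curves~\cite{gh} and of the classification of critical pairs of codes by Mirandola and Z\'emor~\cite{mz}, in which the same two families appear. Those results assume general position or extremal minimum distance. We assume matroid connectivity instead.

\begin{lemma}\label{lem:comb}
A simple space that is thin, $M$-connected and 3-connected is self-dual or Reed--Solomon.
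\end{lemma}

Together, the two parts give the statement on which both sufficiency proofs rest.

\begin{proposition}\label{prop:key}
Let $U$ be $M$-connected, and suppose that its stress kernel $K$ is simple and 3-connected. Then $U$ is self-conjugate or self-dual. Moreover, $\dim K=2$ or $K=U$.
\end{proposition}
\begin{proof}
We have $s\ge2$ since $K$ is simple. By Lemma~\ref{lem:kernel}(c), Lemma~\ref{lem:comb} applies to $K$. If $K$ is self-dual, then $2s=|E|\ge2r$, so $K=U$. Otherwise $K$ is Reed--Solomon, and Lemma~\ref{lem:RS} applies.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:real}, \ref{thm:complex} and \ref{thm:periodic}}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Necessity is Lemma~\ref{lem:necreal}, and the last claim follows from Lemma~\ref{lem:comb}. Suppose that $U$ is $M$-connected, 3-connected and not thin. By Lemma~\ref{lem:kernel}(a), $K$ contains $z$ and $\bar z$. So $K$ is simple, as $\bar z/z$ is injective.

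Suppose that $(S_1,S_2)$ is a separation of $K$. Then $K_{S_1}$ and $K_{S_2}$ are nonzero, and their direct sum has codimension at most one in $K$. Hence $U_{S_1}$ and $U_{S_2}$ are nonzero, and $U'=U_{S_1}\oplus U_{S_2}$ contains a nonzero linear combination of $z$ and $\bar z$. If $U'$ had codimension at least two in $U$, there would be independent linear forms $\phi_1,\phi_2$ on $U$, defined over $\F$, that vanish on $U'$. They would satisfy $\phi_1(z)\phi_2(\bar z)=\phi_1(\bar z)\phi_2(z)$, contrary to genericity. So $U'$ has codimension at most one, and $(S_1,S_2)$ is a separation of $U$. This contradiction shows that $K$ is 3-connected.

Since $K$ is thin and $U$ is not, Proposition~\ref{prop:key} gives $\dim K=2$. So every vector of $U$ equivalent to $z$ has the form $az+b\bar z$ with $a,b\in\C$, and
\[
a\bar b\,z^2+(|a|^2+|b|^2-1)\,z\bar z+\bar ab\,\bar z^2=0 .
\]
The vectors $z^2,z\bar z,\bar z^2$ are independent because $\dim K\bar K=3$. Hence $a=0$ or $b=0$.
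\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Necessity is Lemma~\ref{lem:neccomplex}. Suppose that $U$ is $M$-connected and that $tz\in U$ for some nonconstant unimodular $t$. Choose $t$ with as few distinct entries as possible. Let $\cP$ be the partition into its level sets, and put $N=N_\cP$, $m=|\cP|$ and $d=\dim N$. As a subspace of $\C^\cP$, $N$ is simple and $d\ge2$, because it contains $1$ and $t$. Also $N\cap\bar N=\C$, and by the choice of $t$,
\begin{equation}\label{eq:min}
\text{every nonconstant unimodular vector in $N$ is injective on $\cP$.}
\end{equation}
We show in four steps that $N$ is a self-conjugate or self-dual core.

\medskip\noindent
\emph{Step 1: a generic vector.} For $x\in U$ and $\partial z=x$ we have $tx=\partial(tz)-(\partial t)z$. So the space $U+\C^\cP z$ is closed under multiplication by $t$. By \eqref{eq:level} and \eqref{eq:dimN},
\begin{equation}\label{eq:sum}
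U+\C^\cP z=\bigoplus_{P\in\cP}U|_P\qquad\text{and}\qquad \sum_{P\in\cP}(r(P)-1)=r-d .
\end{equation}
Pick one element in each class, and let $\zeta\in\C^\cP$ record the values of $z$ at these elements. By \eqref{eq:sum}, the field $\F'=\F(z/\zeta,\bar z/\bar\zeta)$ has transcendence degree at most $2(r-d)$ over $\F$. The space $\zeta N=\{c\in\C^\cP:cz/\zeta\in U\}$ is defined over $\F'$. Since $\F'(\zeta,\bar\zeta)=\F(z,\bar z)$ has transcendence degree $2r$ over $\F$, the vector $\zeta$ is generic in $\zeta N$ over $\F'$.

\medskip\noindent
\emph{Step 2: $\zeta N$ is $M$-connected.} It is rigid because $N\cap\bar N=\C$. Suppose that it is not $M$-connected. By Lemma~\ref{lem:comp} and \eqref{eq:min}, all components of its rigidity matroid are singletons, so $m=2d-1$. Then \eqref{eq:sum} gives
\[
\sum_{P\in\cP}\rho(P)\le\sum_{P\in\cP}(2r(P)-1)=2(r-d)+m=\rho(E),
\]
contradicting the $M$-connectivity of $U$.

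\medskip\noindent
\emph{Step 3: $N$ is self-conjugate or self-dual.} Write the stress kernel of $\zeta N$ at $\zeta$ as $\zeta J$, and let $s=\dim J$. By Lemma~\ref{lem:kernel}, $J$ contains $1$ and $t$, so it is simple, and $F=J\bar J=J+\bar J$ is connected of dimension $2s-1$. By Proposition~\ref{prop:key} it suffices to show that $J$ has no separation.

Suppose that $(S_1,S_2)$ is one, and let $s_i=r_J(S_i)$. As $F$ is connected,
\[
2s\le\dim F|_{S_1}+\dim F|_{S_2}\le(2s_1-1)+(2s_2-1)\le2s .
\]
Equality holds throughout. Hence $s_1+s_2=s+1$, both $s_i$ are at least two, and $J|_{S_2}\cap\bar J|_{S_2}$ consists of constants. The space $J'$ of vectors in $J$ that are constant on $S_2$ has dimension $s-s_2+1\ge2$. Any vector in $J'\bar J'$ can be written as $x+y$ with $x\in J$ and $y\in\bar J$. Since $x+y$ is constant on $S_2$, so are $x$ and $y$. Thus $J'\bar J'=J'+\bar J'$, and $J'\cap\bar J'=\C$. By Lemma~\ref{lem:parity}(a), $J'$ contains a nonconstant unimodular vector. This contradicts \eqref{eq:min}, as $|S_2|\ge2$.

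\medskip\noindent
\emph{Step 4: $\cP$ is admissible.} By Step~3, $N=\sigma N_0$, where $N_0$ is $\bar N$ or its orthogonal complement in $\C^\cP$. Given $x\in U$, take a derivation over $\F$ with $\partial z=x$ and $\partial\bar z=0$. It maps $\bar N=\{c\in\C^\cP:c\bar z\in\bar U\}$ into itself, and hence maps $N_0$ into itself. So $\partial c-gc\in N$ for all $c\in N$, where $g=\partial\sigma/\sigma$. It follows that
\[
c\,(x+gz)=\partial(cz)-(\partial c-gc)z\in U\qquad(c\in N).
\]
Now fix $P\in\cP$ and $w\in U|_P$. By \eqref{eq:sum}, $w\in U+\C^\cP z$. So there is $g\in\C^\cP$ with $(w+gz)N\subseteq U$.

Let $N'$ be the space of vectors in $N$ that vanish at $P$. For $c\in N'$ we have $cw=0$, and hence $gN'\subseteq N'$. Suppose that $g$ is not constant on $\cP\setminus\{P\}$, and let $S$ be a level set of its restriction to that set. Then $1_SN'\subseteq N'$ by \eqref{eq:level}. Scale $t$ so that its value at $P$ is $1$. Then $1+1_S(t-1)\in N$ is unimodular, nonconstant and not injective, contradicting \eqref{eq:min}.

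So $g$ has a single value $\lambda$ outside $P$, and $w+(g-\lambda)z\in U_P$. This shows that $U|_P/U_P$ is spanned by $z|_P$. The quotient is nonzero, since $1_PU\subseteq U$ would imply $1_PT\subseteq T$. Hence $\cP$ is admissible, and $N$ is a core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
By Section~\ref{subsec:periodic} we may assume that $G$ is connected and has rank $k$, so that its edge space $U$ has dimension $r$. For $e=uv$ let $a_e=(1_v-1_u,\psi(e))\in\R^V\times\R^k$. A vector $\omega$ is orthogonal to $U\bar U$ exactly when $\sum_e\omega_ea_ea_e^\top=0$, and the blocks of this equation are (U1)--(U3). So $(G,\psi)$ is exceptional if and only if $U$ is thin. The characterization now follows from Theorem~\ref{thm:real}.

Suppose that (i) holds and that $U$ is thin. Then $T=U\bar U$, so there is a nowhere zero universal stress, and (U1) gives (a).

We claim that $|E|=2r$ if $|V|\ge4$ or $k=1$. This is clear if $U$ is self-dual, so let $U$ be Reed--Solomon. Then a nonzero vector in $U$ has at most $r-1<|E|/2$ zeros. The set $\delta(v)$ of non-loop edges at a vertex $v$ is the support of such a vector. As $\sum_v|\delta(v)|\le2|E|$, we get $|V|\le3$. If $k=1$, then $|V|=r=3$. Each $\delta(v)$ then misses at most two edges, and each edge is missed by some $\delta(v)$, so $|E|\le6=2r$. This proves the claim, and (b) follows.

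Let $k=1$, so that $|E|=2|V|$. A cut vertex would split $G$ into subgraphs $(V_i,S_i)$ with $|V_1|+|V_2|=r+1$ and $r(S_i)\le|V_i|<r$, giving a separation. So $G$ is 2-connected and has at least $|V|$ adjacent pairs of vertices. By (a) it is a doubled cycle.

Finally, consider any doubled cycle, with labels $\alpha_i\ne\alpha_i'$ on its $i$-th pair of edges. Condition (U1) says that this pair has weights $\omega_i$ and $-\omega_i$. Condition (U2) says that $\omega_i(\alpha_i-\alpha_i')$ is a constant $\lambda$, and (U3) becomes $\lambda\sum_i(\alpha_i+\alpha_i')=0$. So a nonzero universal stress exists exactly when the labels sum to zero. This proves (c).
\end{proof}

\section{Proof of the Combinatorial Part}\label{sec:comb}

In this section $K\subseteq\C^E$ is any simple, thin, $M$-connected and 3-connected space. Let $s=\dim K$ and $F=K\bar K$. Since $K$ is rigid and thin, $F=\bar wK+w\bar K$ for generic $w\in K$. So $\dim F=2s-1$, and the rigidity matroid of $K$ is the matroid of $F$. As $F$ is connected, neither $F$ nor $K$ contains a nonzero vector supported on a single element. For the same reason we can fix a real, nowhere zero $\omega\in F^\perp$.

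\subsection{Ears and nearly invariant subspaces}

Let $\nu(S)=|S|-r_F(S)$ be the nullity of $S$. As in \cite{jj,kst}, we use ear decompositions of matroids~\cite{ch}. We need only one consequence, obtained by removing the last ear: a connected matroid of nullity $\nu\ge2$ has a connected restriction of nullity $\nu-1$. In our setting the last ear is a single element.

\begin{lemma}\label{lem:ear}
Let $E'\subseteq E$ be such that $F|_{E'}$ is connected and $\nu(E')=\nu(E)-1\ge1$. Then $|E\setminus E'|=1$ and $r_K(E')=s$.
\end{lemma}
\begin{proof}
Let $P=E\setminus E'$ and $j=s-r_K(E')=\dim K_P$. Proposition~\ref{prop:count} gives $r_F(E')=2(s-j)-1$, so $|P|=2j+1$. The subspaces $\omega K_P$ and $\bar K|_P$ of $\C^P$ are orthogonal. Hence $r_K(P)\le|P|-j=j+1$. Also $s-j\ge2$, because $|E'|\ge2$ and $K$ is simple. If $j\ge1$, then $(P,E')$ is therefore a separation. So $j=0$.
\end{proof}

The second ingredient is a special case of Kronecker's classification of matrix pencils.

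\begin{lemma}\label{lem:pencil}
Let $\tau\in\C^E$ be injective, and let $W\subseteq\C^E$ have dimension $d\ge1$. Suppose that $\dim(W+\tau W)\le d+1$ and that no nonzero vector of $W$ is supported on a single element. Then $W$ has a basis of the form $\beta,\beta\tau,\dots,\beta\tau^{d-1}$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. No nonzero subspace of $W$ is invariant under multiplication by $\tau$, since $W$ contains no eigenvector. Hence $W'=\{x\in W:\tau x\in W\}$ has dimension exactly $d-1$, and $W'+\tau W'=W$. By induction $W'$ has a basis $\beta,\dots,\beta\tau^{d-2}$, and the claim follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:comb}}

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
We have $|E|\ge2s$ and $\omega K\subseteq\bar K^\perp$. If $|E|=2s$, this inclusion is an equality and $K$ is self-dual. We prove by induction on $|E|$ that $K$ is Reed--Solomon whenever $|E|>2s$.

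\medskip\noindent
\textbf{Case 1:} $|E|=2s+1$. Then $F^\perp$ has a basis $\omega,\tau\omega$ with $\tau$ real and nonconstant. For each value $\lambda$ of $\tau$, the vectors of $F^\perp$ that vanish on $\tau^{-1}(\lambda)$ are the multiples of $(\tau-\lambda)\omega$. So $E\setminus\tau^{-1}(\lambda)$ is a circuit, and Lemma~\ref{lem:ear} shows that $\tau$ is injective. Moreover $\omega(K+\tau K)$ lies in $\bar K^\perp$, which has dimension $s+1$. Lemma~\ref{lem:pencil} gives a basis $\beta,\dots,\beta\tau^{s-1}$ of $K$, and $\beta$ is nowhere zero because $K$ is simple.

\medskip\noindent
\textbf{Case 2:} $|E|>2s+1$. By Lemma~\ref{lem:ear} there is $e\in E$ such that, with $E'=E\setminus\{e\}$, the space $K'=K|_{E'}$ is $M$-connected and has dimension $s$. It is also simple and thin.

Suppose that $(S_1,S_2)$ is a separation of $K'$. Since $K$ has no separation, $r_K(S_i\cup\{e\})>r_K(S_i)$ for $i=1,2$. So there are $y_i\in K$ that vanish on $S_i$ but not at $e$. Then $y_1\bar y_2\in F$ has support $\{e\}$, which is impossible. Hence $K'$ is 3-connected, and by induction it is Reed--Solomon.

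Take a basis $x_0,\dots,x_{s-1}$ of $K$ with $x_i|_{E'}=\beta\tau^i$, and let $\alpha_i$ be the entry of $x_i$ at $e$. For $0\le i,j\le s-2$ the vector $x_{i+1}\bar x_j-x_i\bar x_{j+1}\in F$ vanishes on $E'$, and therefore also at $e$. That is,
\[
\alpha_{i+1}\bar\alpha_j=\alpha_i\bar\alpha_{j+1}.
\]
If $\alpha_j\ne0$ for some $j\le s-2$, put $\lambda=\bar\alpha_{j+1}/\bar\alpha_j$. Then $\alpha_{i+1}=\lambda\alpha_i$ for all $i$, and the case $i=j$ shows that $\lambda$ is real. We extend $\beta$ and $\tau$ by $\beta_e=\alpha_0$ and $\tau_e=\lambda$.

Otherwise only $\alpha_{s-1}$ is nonzero. Choose a real number $a$ that is not a value of $\tau$. Replace $\beta$ and $\tau$ on $E'$ by $\beta(\tau-a)^{s-1}$ and $1/(\tau-a)$, and extend them by $\beta_e=\alpha_{s-1}$ and $\tau_e=0$.

In both cases $\beta,\dots,\beta\tau^{s-1}$ is a basis of $K$. Since $K$ is simple, $\beta$ is nowhere zero and $\tau$ is injective.
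\end{proof}

\section{Concluding Remarks}\label{sec:concl}

\subsection{Fixed and partially fixed lattices}

A loop with label $\gamma$ prescribes $|L(\gamma)|$. One loop for $k=1$, or three loops with labels $(1,0)$, $(0,1)$ and $(1,1)$ for $k=2$, determine $L$ up to an orthogonal transformation. So the problem solved in \cite{kst} is, for a generic lattice, the case of Theorem~\ref{thm:periodic} in which these loops are present. (The criterion of \cite{kst} is the same for every nonsingular lattice.) For $k=2$, using one or two loops gives the models in which only the lengths of some periods are prescribed.

This also explains why no exceptional graphs appear in \cite{kst}. Assume condition (i) of Theorem~\ref{thm:periodic}. For $k=1$ an exceptional graph has no loop, by part (c). For $k=2$ the three loops form a set $S$ with $r(S)=2$, so $U$ is not Reed--Solomon. If $U$ were self-dual, then $S$ would support a nonzero vector of $U$, and $(S,E\setminus S)$ would be a separation.

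\subsection{Flat cones, wallpaper groups and phase retrieval}

Let $\Gamma$ be any discrete group of orientation-preserving isometries of $\C$, and let $\chi(\gamma)$ be the linear part of $\gamma$. A realization of a $\Gamma$-labeled graph is now a pair of maps $p:V\to\C$ and $b:\Gamma\to\C$ with $b(\gamma\gamma')=b(\gamma)+\chi(\gamma)b(\gamma')$. It places $(v,\gamma)$ at $\chi(\gamma)p(v)+b(\gamma)$. The lattice, if there is one, may thus vary, as in \cite{mt14}. The realizations form a complex vector space defined over the algebraic numbers, and the edge vector
\[
z_e=\chi(\psi(e))p(v)+b(\psi(e))-p(u)\qquad(e=uv)
\]
depends linearly on $(p,b)$. Global rigidity requires that the kernel of this linear map consist of the translations. Assume this, discard void and repeated constraints, and let $U$ be the image.

If $\chi$ is real, then $U=\bar U$, and Theorem~\ref{thm:real} characterizes generic global rigidity when $r\geq3$. This covers the half-turn group and the frieze and wallpaper groups $p2$. If $\chi$ is not real, a mirror image has linear part $\bar\chi\ne\chi$ and is not a realization. Then Theorem~\ref{thm:complex} is the characterization when $r\geq2$. This covers $p3$, $p4$, $p6$ and the rotation groups of order $n\ge3$. In particular we obtain a criterion for flat cones of every angle $2\pi/n$. For $n\ge2$, $r(S)$ is there $|V(S)|$ minus the number of components of $S$ in which all closed walks have trivial label.

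Taking $U$ to be the range of the analysis operator of a frame in $\C^r$, Theorem~\ref{thm:complex} also characterizes the frames that recover almost every vector, up to a global phase, from the moduli of its coefficients. Since $M$-connectivity implies $|E|\ge2r$, this includes the recent lower bound of Xu~\cite{xu}.

\subsection{Open problems}

The condition on cores in Theorem~\ref{thm:complex} is a finite linear-algebraic test. For cones it would be good to translate it into a list of forbidden labeled subgraphs. Groups containing reflections or glide reflections are not covered, because their edge vectors form only a real subspace of $\C^E$. Finally, Jord\'an and Tanigawa~\cite{jt} have characterized the globally linked pairs of finite graphs in the plane. One may ask for the same in the present setting, and in particular for the periodic graphs whose edge lengths determine the lattice.

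\end{document}
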